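# From $sl_{-1}(2)$ to a Classification of Reductive Quantum Algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Hopf algebras that have Chevalley-type generators and a completely reducible representation theory of polynomial growth are determined. No restriction is placed on the deformation parameters and no defining relations are assumed. Up to twisting, these algebras are assembled from enveloping algebras of reductive Lie algebras, Drinfeld–Jimbo algebras at parameters that are not roots of unity, and the parabosonic Hopf algebras attached to $osp(1|2n)$. The proof rests on a Jacobson–Morozov theorem in which exactly three algebras occur: $sl(2)$, $sl_q(2)$ and $sl_{-1}(2)$. It follows that $sl_{-1}(2)$ has no reductive counterpart at a root of unity of order greater than two, and none of higher rank outside type $B_n$.

*2020 Mathematics Subject Classification:* 16T20; 17B37; 17B75

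## 1 Introduction

A coproduct tells how two representations are combined, and complete reducibility guarantees that the result splits into irreducible pieces. Together they give the Clebsch–Gordan problem, from which many families of orthogonal polynomials arise. One would therefore like to know all the algebras that have both properties.

For quantum algebras, complete reducibility is usually lost at a root of unity. Tsujimoto, Vinet and Zhedanov [1] obtained, however, a limit of $sl_q(2)$ at $q=-1$ that behaves differently. This algebra, $sl_{-1}(2)$, is the enveloping algebra of $osp(1|2)$ extended by a reflection, and its finite-dimensional modules are completely reducible. The Clebsch–Gordan and Racah coefficients of its discrete series are dual $-1$ Hahn and Bannai–Ito polynomials [1, 2]. This raises the question whether other roots of unity, other root systems or other relations give further examples.

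Two classes have been analyzed. Among Lie superalgebras, Djoković and Hochschild [3] showed that complete reducibility leaves only sums of semisimple Lie algebras and copies of $osp(1|2n)$; see [4] for supergroups. Pointed Hopf algebras with generic braiding were characterized by their growth in [5, 6, 7], and Andruskiewitsch, Radford and Schneider [8] found the reductive ones among them. The first result assumes the sign rule of superalgebras, and the second excludes roots of unity.

The present paper gives a classification with neither assumption. In particular, the sign rule is derived. The growth condition is imposed on the representations rather than on the algebra: it says that the quantum group of matrix elements has finite Gelfand–Kirillov dimension.

Several ideas are borrowed. Modules of zero trace go back to [13], and the counting of summands in tensor powers is in the spirit of [14]. Categorical forms of the Jacobson–Morozov theorem are found in [11, 12]. Entova-Aizenbud and Serganova [10] used Deligne's filtration to produce $osp(1|2)$ inside supergroups. The treatment of generic generators in Section 5 follows [6, 8].

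## 2 Definition of reductive quantum algebras and their relation with Nichols algebras

The ground field is $\mathbb C$. Let $H$ be a Hopf algebra. Let $\mathcal C$ be a class of finite-dimensional $H$-modules that contains the trivial module and is closed under sums, subquotients, tensor products and duals. We call $\mathcal C$ a *Clebsch–Gordan category* if:

- **(C1)** its modules are completely reducible;
- **(C2)** there is $V\in\mathcal C$ such that every simple module of $\mathcal C$ occurs in some $V^{\otimes n}$;
- **(C3)** for some $\kappa$, the distinct simple constituents $S$ of $V^{\otimes n}$ satisfy $\sum_S(\dim S)^2=O(n^\kappa)$.

In other words, the matrix elements form a finitely generated cosemisimple Hopf algebra of finite Gelfand–Kirillov dimension. For any $U\in\mathcal C$, the sum in (C3) taken for $U^{\otimes n}$ is $O(n^{\kappa+1})$. We call $\mathcal C$ *faithful* if no nonzero element of $H$ annihilates all its modules.

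Let $G$ be an abelian group of group-like elements that is diagonalizable on $\mathcal C$, and let $\widehat G$ be its character group. An element $x$ has *type* $a=(g,\chi)\in G\times\widehat G$ if
$$\Delta x=x\otimes 1+g\otimes x,\qquad kxk^{-1}=\chi(k)x\quad(k\in G).\tag{2.1}$$
We call $H$ a *reductive quantum algebra* if it has a faithful Clebsch–Gordan category and is generated by such a group and by elements satisfying (2.1).

For semisimple $\mathfrak g$, the algebras $U(\mathfrak g)$ and $U_q(\mathfrak g)$, with $q$ not a root of unity, are examples. So is $sl_{-1}(2)$, defined by $R^2=1$ and
$$[J_0,J_\pm]=\pm J_\pm,\qquad \{J_+,J_-\}=2J_0,\qquad [R,J_0]=0,\qquad \{R,J_\pm\}=0.\tag{2.2}$$
Here $J_\pm$ satisfy (2.1) with $g=R$. This is the coproduct of [1] with the two factors exchanged.

For types $a=(g,\chi)$ and $b=(k,\psi)$ put
$$\beta(a,b)=\psi(g),\qquad q_a=\beta(a,a),\qquad \langle a,b\rangle=\beta(a,b)\beta(b,a).$$
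The number $q_a$ is the *label*. It is *generic* if it is not a root of unity. For $x,y$ of types $a,b$, the adjoint action is
$$(\operatorname{ad}x)y=[x,y]_\beta=xy-\beta(a,b)yx.$$
We use two standard consequences of the $q$-binomial formula [17]:

- if $\langle a,b\rangle=q_a^{-m}$ with $m\geq0$, then $(\operatorname{ad}x)^{m+1}y$ has type $a^{m+1}b$;
- if $q_a$ has finite order $N\geq2$, then $x^N$ has type $a^N$, with label $1$.

Let $\Gamma$ be a finitely generated group of types on which $\langle\,,\rangle=1$. A *colour Lie algebra* is a $\Gamma$-graded space whose bracket is skew-symmetric and satisfies the Jacobi identity with respect to $\beta$. By Scheunert's theorem [15], multiplying the bracket by a suitable bicharacter of $\Gamma$ gives a Lie superalgebra, whose odd degrees are those with $q_a=-1$. This *twist* also identifies the graded modules, compatibly with tensor products and duals.

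The main result can now be stated.

**Theorem 1.** *A reductive quantum algebra $H$ is generated by $G$, a finite-dimensional space $\mathfrak l$, and elements $e_i,f_i$ $(1\le i\le r$, $r\ge0)$, with the following properties.*

*(a) The space $\mathfrak l$ is spanned by elements satisfying (2.1) and is a colour Lie algebra under $[\,,]_\beta$. Its twist is*
$$\mathfrak g_0\oplus osp(1|2n_1)\oplus\dots\oplus osp(1|2n_s),\qquad s\ge0,\tag{2.3}$$
*where $\mathfrak g_0$ is a reductive Lie algebra.*

*(b) The elements $e_i,f_i$ have types $(g_i,\chi_i)$, $(g_i',\chi_i^{-1})$, and the labels $q_i=\chi_i(g_i)$ are generic. There is a Cartan matrix $(c_{ij})$ of finite type such that*
$$\chi_i(g_j)\chi_j(g_i)=q_i^{c_{ij}},\qquad \chi_i(g_j')=\chi_j(g_i),\qquad [e_i,f_j]_\beta=\delta_{ij}(1-g_ig_i'),$$
$$(\operatorname{ad}e_i)^{1-c_{ij}}e_j=(\operatorname{ad}f_i)^{1-c_{ij}}f_j=0\qquad(i\ne j).$$

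*(c) For homogeneous $l\in\mathfrak l$ one has $[l,e_i]_\beta=\gamma_i(l)e_i$ and $[l,f_i]_\beta=-\gamma_i(l)f_i$. The linear forms $\gamma_i$ vanish on $[\mathfrak l,\mathfrak l]_\beta$ and on all types other than $(1,1)$.*

*These relations and the action of $G$ define $H$.*

The relations in (b) are those of a multiparameter Drinfeld–Jimbo algebra. The proof occupies the rest of this section and Sections 3–5.

We shall need to change the vector spaces underlying $\mathcal C$. A *realization* is a linear tensor functor $F$ from $\mathcal C$ to vector spaces with $\dim F(M)=\dim M$. An *operator* is a natural endomorphism of $F$. Group-like operators and types are defined as before, with $\Delta x$ meaning the action on $F(M\otimes N)=F(M)\otimes F(N)$. Elements of $H$ give operators of the forgetful realization. By (C2), an operator of a given type is determined by its action on $F(V)$.

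Let $D_M$ be the span of $G$ in $\operatorname{End}F(M)$. An operator is *toral* if it acts by an element of $D_M$ for every $M$. It then commutes with $G$ and acts on vectors of $G$-weight $\lambda$ by a scalar $t(\lambda)$. A nonzero toral operator of type $(g,\chi)$ has $\chi=1$ and
$$t(\lambda\mu)=t(\lambda)+\lambda(g)t(\mu).$$
If $g\ne1$, symmetry in $\lambda,\mu$ shows that it is a multiple of $1-g$.

If a sum $\sum x_a$ of operators of distinct types is toral, then so is each term. Indeed, conjugation by $G$ separates the characters, so we may suppose that the group elements $g_a$ are distinct. Let the sum act on $F(M)\otimes F(N)$ and reduce the second factor modulo $D_N$. This gives $\sum g_a\otimes x_a\equiv0$, and distinct group-like operators are linearly independent on a suitable $M$.

Given types $a_1,\dots,a_m$, let $W$ have basis $x_1,\dots,x_m$ and braiding $x_i\otimes x_j\mapsto\beta(a_i,a_j)x_j\otimes x_i$. The *Nichols algebra* $\mathfrak B(W)$ has components $\mathfrak B^n(W)=W^{\otimes n}/\ker\Omega_n$, where $\Omega_n$ is the quantum symmetrizer [17].

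**Lemma 1.** *In any realization, let $x_1,\dots,x_m$ be operators of types $a_1,\dots,a_m$ that are linearly independent modulo toral operators. Then $\dim\mathfrak B^n(W)=O(n^{\kappa+1})$.*

*Proof.* Choose $U$ on which the $x_i$ are independent modulo $D_U$. Let a word $w$ of length $n$ in the $x_i$ act on $F(U)^{\otimes n}$, and reduce each factor modulo $D_U$. Only the terms with one letter in each factor survive. Their sum is the image of $\Omega_nw$ under the map
$$x_{i_1}\otimes\dots\otimes x_{i_n}\longmapsto\bigotimes_{t=1}^n\big(x_{i_t}g_{i_{t+1}}\cdots g_{i_n}\bmod D_U\big).$$
This map is injective, as one sees by reading the factors from last to first. So $\dim\mathfrak B^n(W)$ is at most the dimension of the space of all operators acting on $F(U^{\otimes n})$. That dimension is $\sum(\dim S)^2=O(n^{\kappa+1})$. $\square$

We use four known facts about Nichols algebras. Write $q_i=q_{a_i}$. In the first three, $\mathfrak B(W)$ has polynomial growth.

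- **(N1)** If $q_i$ is $1$ or generic and $j\neq i$, then $\langle a_i,a_j\rangle=q_i^{c_{ij}}$ for an integer $c_{ij}\le0$ ([5], [9, Lemma 2.2]).
- **(N2)** If all $q_i\ne1$ and $\langle a_i,a_j\rangle=q_i^{c_{ij}}$ with $-\operatorname{ord}q_i<c_{ij}\le0$ for $i\ne j$, then the Cartan matrix $(c_{ij})$ is not affine [9, Proposition 3.1].
- **(N3)** If all labels are generic, then $(c_{ij})$ is of finite type and $\mathfrak B(W)$ is defined by the relations $(\operatorname{ad}x_i)^{1-c_{ij}}x_j=0$. It is spanned by ordered monomials in finitely many multihomogeneous root vectors, whose labels are among the $q_i$ [5, 6, 7].
- **(N4)** Let $W=W'\oplus W''$, where $\langle a,b\rangle=1$ for all types $a$ in $W'$ and $b$ in $W$. Then $\mathfrak B(W)$ is defined by the relations of $\mathfrak B(W'')$ and by $[x,y]_\beta=0$ for homogeneous $x\in W'$, $y\in W$ [17].

## 3 The $sl_{-1}(2)$ algebra as the only case at a nontrivial root of unity

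In this section and the next, $\mathcal C$ is any Clebsch–Gordan category and $F$ any realization. Neither faithfulness nor any hypothesis on generators is used. We write $(m)_q=1+q+\dots+q^{m-1}$.

**Lemma 2.** *Let $x\ne0$ be an operator of type $(g,\chi)$ whose label $q$ has finite order $N\ge2$. Then $x$ is nilpotent on every $F(M)$, and $x^N\ne0$.*

*Proof.* Consider finite-dimensional modules $X$ for the relation $gx=qxg$, with $g$ invertible and diagonalizable. Their tensor product is given by (2.1). Each $X$ is a direct sum of a part on which $x$ is invertible and of nilpotent Jordan blocks of $x$ spanned by eigenvectors of $g$. Call $X$ *null* if the sizes of all these blocks are divisible by $N$.

For either choice of sign,
$$X\text{ is null}\iff \operatorname{tr}(g^{\pm1}\varphi)=0\ \text{ for all module endomorphisms }\varphi.\tag{3.1}$$
Indeed, on the invertible part, conjugation by $x$ multiplies this trace by $q^{\pm1}\ne1$, so it vanishes. On a block of size $m$, an endomorphism is a scalar plus a nilpotent map commuting with $g$, and $\operatorname{tr}g^{\pm1}$ is a nonzero multiple of $(m)_q$. Summing over diagonal blocks gives (3.1).

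If $\varphi$ is an endomorphism of $Y\otimes X$, the partial trace $\operatorname{tr}_Y((g\otimes1)\varphi)$ commutes with $g$ and $x$, by (2.1) and cyclicity of the trace. The same holds for $\operatorname{tr}_Y((1\otimes g^{-1})\varphi)$ on $X\otimes Y$. By (3.1), both tensor products are null whenever $X$ is.

Now let $S\in\mathcal C$ be simple. By (C1), the trivial module is a direct summand of $S\otimes S^*$. It is not null, so $F(S)$ is not null.

Suppose that $F(M)=X\oplus X'$ with $X\ne0$ null, and let $d=\dim M$. Then $F(M^{\otimes n})$ is the sum of $X'^{\otimes n}$ and a null module. It therefore has at most $(d-1)^n$ nilpotent blocks of size not divisible by $N$. Each simple summand of $M^{\otimes n}$ supplies at least one such block. Hence $d>1$, and some simple summand has dimension at least $(d/(d-1))^n$. This contradicts (C3).

Thus $x$ is nilpotent and never has a block of size $N$. Choose an eigenvector $w\in F(V)$ of $g$ with $xw\ne0$ and $x^2w=0$. Then $x^{N-1}w^{\otimes(N-1)}$ is a nonzero multiple of
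$$(1)_q(2)_q\cdots(N-1)_q\,(xw)^{\otimes(N-1)}\neq0.$$
So some block has size at least $N$, and hence greater than $N$. $\square$

The next step supplies a Cartan operator and a lowering operator, at the price of changing the realization. Put $[h]_v=(v^h-v^{-h})/(v-v^{-1})$ and $[h]_1=h$.

**Lemma 3.** *Let $z\ne0$ be an operator of type $(g,\chi)$, nilpotent on every $F(M)$, with label $v^2$, where $v$ is $1$ or generic. There is a realization $F'$, on which $G$ acts, with the following properties.*

*(i) $F'$ is $\mathbb Z$-graded. Its grading operator $h$ is additive on tensor products and commutes with $G$.*

*(ii) Each operator $y\ne0$ of $F$ that has a type has a nonzero homogeneous leading term $\bar y$ on $F'$, of the same type. The degree of $\bar z$ is $2$. If $y^N$ has a type and $\bar y^N\neq0$, then $\bar y^N$ is the leading term of $y^N$.*

*(iii) There is an operator $f$ of degree $-2$ with*
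$$[\bar z,f]=[h]_v,\qquad \Delta f=f\otimes v^{-h}+g^{-1}v^h\otimes f,\qquad kfk^{-1}=\chi(k)^{-1}f.$$

*Proof.* Consider Deligne's filtration
$$F^j(M)=\sum_{s,t\ge0,\ t-s\ge j}\ker z^{s+1}\cap\operatorname{im}z^t.$$
It is natural in $M$ and stable under $G$.

Choose a Jordan basis for $z$ consisting of eigenvectors of $g$. On a block $w,zw,\dots,z^mw$, let $h$ have eigenvalues $-m,-m+2,\dots,m$, and let $f$ be the usual lowering operator with $[z,f]=[h]_v$. Then $F^j(M)$ is the sum of the eigenspaces of $h$ with eigenvalue at least $j$. The map $u=gv^{-h}$ is scalar on each block.

On $F(M)\otimes F(N)$ put
$$\tilde z=z\otimes1+uv^h\otimes z,\qquad \tilde h=h\otimes1+1\otimes h,\qquad \tilde f=f\otimes v^{-h}+u^{-1}\otimes f.$$
The mixed terms of the commutator cancel, and
$$[\tilde z,\tilde f]=[h]_v\otimes v^{-h}+v^h\otimes[h]_v=[\tilde h]_v.$$
We obtain a module over $sl(2)$ or over its generic quantum analogue. It is a sum of the standard irreducible modules, so $\tilde h$ describes the filtration of $F(M\otimes N)$. That filtration is therefore the tensor product filtration. Hence $F'=\operatorname{gr}F$ is a realization, and (i) holds.

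Given $y$, let $j$ be the largest integer such that $yF^i(V)\subset F^{i+j}(V)$ for all $i$. By (2.1) and (C2), these inclusions hold for every module. The induced operator $\bar y$ has degree $j$, is nonzero and satisfies (2.1). For $y=z$ we have $j=2$. If $\bar y^N\ne0$, then $y^N$ raises the filtration by $Nj$ and no more. This proves (ii).

On each $F'(M)$, the map $f$ is determined by its degree and its commutator with $\bar z$. Indeed, a map commuting with $\bar z$ preserves Deligne's filtration, so it vanishes if its degree is $-2$. Uniqueness gives the formulas in (iii). It also gives naturality: for a morphism $\varphi:M\to N$, conjugate $f$ by the automorphism $1+\varphi$ of $M\oplus N$. $\square$

We arrive at a Jacobson–Morozov theorem with three cases.

**Theorem 2.** *Let $x\ne0$ be an operator of type $(g,\chi)$ and label $q$. Then $q$ is $1$, $-1$ or generic.*

*If $q=1$, assume in addition that $x$ is nilpotent on every $F(M)$. Then, in an associated graded realization, $\bar x$ is the raising operator of $sl(2)$, of $sl_{-1}(2)$ or of a generic quantum $sl(2)$, respectively. For $q=-1$ this means that (2.2) holds with $R=g$, $J_+=\bar x$ and $J_-$ of type $(g^{-1},\chi^{-1})$. The element $R^2$ commutes with $J_0,J_\pm$ but need not equal $1$.*

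*Proof.* If $q$ is generic, then $x$ is nilpotent, since it multiplies the eigenvalues of $g$ by $q$. This case and the case $q=1$ thus follow from Lemma 3.

Let $q$ have finite order $N\ge2$. By Lemma 2, $z=x^N$ is nonzero and nilpotent, and its label is $1$. Apply Lemma 3 to $z$. The leading term $\bar x$ has label $q$ and some integer degree $j$. By Lemma 2, now applied in $F'$, we have $\bar x^N\ne0$. Therefore $\bar x^N=\bar z$, and comparison of degrees gives
$$Nj=2.$$
Hence $N=2$ and $j=1$.

The operator $f$ has type $(g^{-2},\chi^{-2})$, and $\beta$ takes the value $1$ on $f,\bar x$ in both orders. Put
$$J_0=h,\qquad J_+=\bar x,\qquad J_-=-2[f,\bar x].$$
Then $J_-$ has type $(g^{-1},\chi^{-1})$ and degree $-1$. Moreover,
$$\{J_+,J_-\}=-2[f,\bar x^2]=2[\bar z,f]=2J_0.$$
In particular $J_-\ne0$. The other relations in (2.2) follow from the degrees and types. $\square$

## 4 Pairs of generators and the absence of a reductive $sl_{-1}(3)$

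We now derive the sign rule.

**Theorem 3.** *Let $x,y$ be non-toral operators of types $a,b$. If $q_a=\pm1$, then $\langle a,b\rangle=1$.*

*Proof.* If $a=b$, then $\langle a,b\rangle=q_a^2=1$. Otherwise $x,y$ are independent modulo toral operators, and Lemma 1 applies. If either label is $1$, the claim is (N1).

Let $q_a=-1$. By Lemma 2, $x^2$ is nonzero and nilpotent, hence non-toral. Its label is $1$, so $\langle a,b\rangle^2=1$ by the case just treated. If $q_b$ is generic, then $\langle a,b\rangle$ is a power of $q_b$ by (N1), and so equals $1$. By Theorem 2, it remains to exclude
$$q_a=q_b=\langle a,b\rangle=-1.$$

Apply Theorem 2 to $x$. In the new realization we have nonzero operators $x_\pm$ of degrees $\pm1$, and the leading term $\bar y$. Adjoin to $G$ the group-like operators $t^h$, $t\in\mathbb C^\times$, so that $x_+$ and $x_-$ have different types.

Next apply Theorem 2 to $\bar y$, and again adjoin the grading torus. We get operators $y_\pm$ of different types, together with the leading terms of $x_\pm$, whose types remain different.

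Labels and pairings involve only the original group $G$. All four labels are therefore $-1$. The pairing equals $1$ between $x_+$ and $x_-$ and between $y_+$ and $y_-$, and it equals $-1$ between each $x_\pm$ and each $y_\pm$. In particular, the four types are distinct, so Lemma 1 applies. But their Cartan matrix is that of a cycle with four vertices, which is the affine matrix $A_3^{(1)}$. This contradicts (N2). $\square$

This settles the question of higher rank limits, whatever relations they may satisfy.

**Corollary 1.** *Let $\alpha_i$ be the simple roots of a simple Lie algebra, with integral scalar products, and let $v$ be a root of unity. Suppose that a Clebsch–Gordan category carries commuting diagonalizable group-like operators $K_i$ and nonzero operators $E_i$ with*
$$\Delta E_i=E_i\otimes1+K_i\otimes E_i,\qquad K_iE_jK_i^{-1}=v^{(\alpha_i,\alpha_j)}E_j.$$
*Then either all $q_i=v^{(\alpha_i,\alpha_i)}$ equal $1$, or the root system is $B_n$, $n\ge1$, with $q_i=-1$ at the short simple root and $q_i=1$ elsewhere. Here $B_1=A_1$.*

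Indeed, $q_i=\pm1$ by Theorem 2. If $q_i=-1$ and the Cartan integer $c_{ij}$ is odd, then $v^{2(\alpha_i,\alpha_j)}=q_i^{c_{ij}}=-1$. Both $E_i$ and $E_j$ are then non-toral, contrary to Theorem 3. The only vertex $i$ of a connected Dynkin diagram for which all $c_{ij}$ are even is the short vertex of $B_n$.

## 5 The classification and the $osp(1|2n)$ Lie superalgebras

We now prove Theorem 1. Let $H$ be a reductive quantum algebra, regarded as an algebra of operators of the forgetful realization. Let $P_a\subset H$ be the space of elements of type $a$. It embeds in $\operatorname{End}V$, so it is finite-dimensional. Call $a$ *essential* if $P_a$ contains a non-toral element.

**Finiteness.** Take $m$ essential types with labels other than $-1$, and a non-toral element of each. The labels are $1$ or generic. So the ordered monomials in these elements are nonzero in their Nichols algebra, and they have distinct multidegrees. Lemma 1 gives $m\le\kappa+2$.

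If $a=(g,\chi)$ is essential with label $-1$, then $a^2$ is essential with label $1$ by Lemma 2. The character $\chi$ is a ratio of two weights of $V$. Since $G$ embeds in a torus of $GL(V)$, the element $g^2$ leaves finitely many choices for $g$. Thus there are finitely many essential types.

**The generic generators.** If $a$ is essential with generic label, then $\dim P_a=1$, since $\langle a,a\rangle=q_a^2$ is excluded by (N1). List these types as $a_i=(g_i,\chi_i)$, $i\in I$, and write $P_{a_i}=\mathbb Cx_i$. By (N3) they have a Cartan matrix $(c_{ij})$ of finite type.

For $i\ne j$, the element $y=(\operatorname{ad}x_i)^{1-c_{ij}}x_j$ has type $b=a_i^{1-c_{ij}}a_j$, and
$$\langle a_i,b\rangle=q_i^{2-c_{ij}}.$$
We have $b\ne a_i$, since equality would force $c_{ij}=0$ and $a_j=(1,1)$. The exponent above is positive, so $y$ is toral by (N1).

Suppose that $y\ne0$. Then $\chi_j=\chi_i^{c_{ij}-1}$, which gives $\chi_i(g_j)=q_i$ and $q_j=q_i^{c_{ij}-1}$. From $q_j^{c_{ji}}=q_i^{c_{ij}}$ we get $(c_{ij}-1)c_{ji}=c_{ij}$. Both Cartan integers are nonpositive, so $c_{ij}=0$. Also $g_ig_j\neq1$, because $\chi_i(g_ig_j)=q_i^2$. We have shown that
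$$(\operatorname{ad}x_i)^{1-c_{ij}}x_j=\lambda_{ij}(1-g_ig_j),\tag{5.1}$$
where $\lambda_{ij}\ne0$ requires $c_{ij}=0$, $\chi_j=\chi_i^{-1}$ and $q_j=q_i^{-1}$.

When $\lambda_{ij}\ne0$ we call $i,j$ *linked*. This relation is symmetric. If $i$ is linked to $j$ and to $k$, then $\langle a_j,a_k\rangle=q_j^2$, so $j=k$ by (N1).

**The colour Lie algebra.** Let $\Gamma$ be generated by the essential types with label $\pm1$. By Theorem 3, $\Gamma$ pairs trivially with every essential type, and hence with itself. So
$$L=\bigoplus_{a\in\Gamma}P_a$$
is a colour Lie algebra. The sum is direct by the remarks on toral operators in Section 2, since $\mathbb CG$ has no nonzero primitive elements.

If $(g,1)\in\Gamma$, then $\psi(g)=1$ for every essential type $(k,\psi)$, so $g$ is central in $H$. The corresponding elements $1-g$ span a central ideal $Z\subset L$ of finite codimension. The algebra $H$ is generated by $G$, $L$ and the $x_i$.

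For $l\in P_a$ with $a\in\Gamma$, the bracket $[l,x_i]_\beta$ has type $aa_i$. Its label $\pm q_i$ is generic, and $\langle a_i,aa_i\rangle=q_i^2$. By (N1) the bracket vanishes unless $a=(1,1)$. Hence
$$[l,x_i]_\beta=\gamma_i(l)x_i,\tag{5.2}$$
with $\gamma_i$ supported on $P_{(1,1)}$. The Jacobi identity shows that $\gamma_i$ vanishes on brackets.

Let $H_0$ be the Hopf subalgebra generated by $G$ and $L$. Every module of $\mathcal C$ is completely reducible over $H_0$. Indeed, (5.2) gives $x_iH_0=H_0x_i$, so $x_i$ maps a simple $H_0$-submodule onto a simple one or to zero. The $H_0$-socle of a simple $H$-module is therefore a nonzero $H$-submodule, and hence the whole module.

If $X$ is a finite-dimensional completely reducible $H_0$-module, the algebra $A_X$ generated by $L$ in $\operatorname{End}X$ is semisimple. This is because its radical is stable under conjugation by $G$, and so generates a nilpotent ideal in the image of $H_0$. If $X$ is a $\Gamma$-graded $L$-module, the twist of $A_X$ is semisimple too. Its radical is stable under the characters of $\Gamma$, hence graded, and twisting preserves graded nilpotent ideals.

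Choose a graded complement $L_0$ of $Z$ in $L$, and put $L_1=L_0+[L_0,L_0]_\beta$. This is a finite-dimensional graded ideal of $L$. By faithfulness it embeds in $\operatorname{End}U\cong U\otimes U^*$ for some $U\in\mathcal C$, compatibly with the adjoint action of $H_0$. So $L_1$ is completely reducible under $L$.

Take an $L$-linear projection of $L_1$ onto $L_1\cap Z$, and replace it by its degree-preserving component. Its kernel $\mathfrak l$ is a finite-dimensional graded ideal, and
$$L=\mathfrak l\oplus Z.$$

**Identification of $\mathfrak l$.** Let $\mathfrak g$ be the Lie superalgebra obtained by twisting $\mathfrak l$. The tensor powers of $\mathbb C\oplus\mathfrak l\oplus\mathfrak l^*$ are $H_0$-subquotients of modules of $\mathcal C$. Hence all tensor powers of $Y=\mathbb C\oplus\mathfrak g\oplus\mathfrak g^*$ are completely reducible over $\mathfrak g$. In particular, $\mathfrak g$ is the direct sum of its centre and of simple ideals.

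The centre is graded, and it is even. Otherwise it would contain a nonzero homogeneous element $x$ of label $-1$, and $2x^2=[x,x]_\beta=0$ in $H$ would contradict Lemma 2.

The powers of $Y$ generate a Clebsch–Gordan category for the Hopf algebra obtained by adjoining the parity operator to $U(\mathfrak g)$. Condition (C3) holds because this algebra acts on $Y^{\otimes n}$ through the $n$-th supersymmetric power of $\operatorname{End}Y$. Lemma 2, applied to this category, gives $[x,x]\ne0$ for every nonzero odd element $x$ of a simple ideal.

By Kac's classification [16], a finite-dimensional simple Lie superalgebra with this property is a Lie algebra or $osp(1|2n)$. This proves (a).

**Defining relations.** Put $W=\mathfrak l\oplus\bigoplus_{i\in I}\mathbb Cx_i$. Let $\widetilde H$ be the algebra generated by $G$ and $W$, subject to the action of $G$, the brackets of $\mathfrak l$, (5.1) and (5.2). Filter $\widetilde H$ and $H$ by the degree in $W$.

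By (N3) and (N4), the leading terms of these relations define the smash product $\mathfrak B(W)\#\mathbb CG$. So this algebra maps onto $\operatorname{gr}\widetilde H$.

On the other hand, $\operatorname{gr}H$ is a graded Hopf algebra generated in degrees $0$ and $1$. By the Taft–Wilson theorem [18], these components are $\mathbb CG$ and $W\otimes\mathbb CG$. The Nichols algebra is the smallest graded braided Hopf quotient of $T(W)$ that retains $W$, so $\operatorname{gr}H$ maps onto $\mathfrak B(W)\#\mathbb CG$. The composite of the surjections
$$\mathfrak B(W)\#\mathbb CG\longrightarrow\operatorname{gr}\widetilde H\longrightarrow\operatorname{gr}H\longrightarrow\mathfrak B(W)\#\mathbb CG$$
is the identity on generators. All three maps are thus bijective, and $\widetilde H=H$.

**Pairing of the generic generators.** Give degree $1$ to the $x_i$ that are not linked, and degree $0$ to all other generators. The defining relations are homogeneous, so this is a grading of $H$.

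By (N3), $H$ is spanned by ordered monomials in finitely many homogeneous root vectors, multiplied by elements of $H_0$. Each root vector transforms under $G$ by a character of infinite order, so it is nilpotent on any given $M\in\mathcal C$. All homogeneous elements of sufficiently high degree therefore annihilate $M$.

The ideal of positive degree thus acts nilpotently on $M$, and by (C1) it acts as zero. By faithfulness this ideal is zero. Hence every $i\in I$ is linked to a unique $i'$.

Two labels in one connected component of the Cartan matrix satisfy $q_i^m=q_j^n$ with $m,n>0$. Since $q_{i'}=q_i^{-1}$, the vertices $i$ and $i'$ lie in different components.

Let $i\ne j$ belong to one component. Then $\langle a_i,a_{j'}\rangle=\langle a_{i'},a_j\rangle=1$. The types $a_ia_{i'}$ and $a_ja_{j'}$ have trivial characters, so their pairing is also $1$. It follows that
$$\langle a_{i'},a_{j'}\rangle=\langle a_i,a_j\rangle^{-1},\qquad\text{that is,}\qquad c_{i'j'}=c_{ij}.$$
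Linking therefore arranges the components in isomorphic pairs.

Choose one component from each pair. For its vertices put $e_i=x_i$, $f_i=\lambda_{ii'}^{-1}x_{i'}$ and $g_i'=g_{i'}$. The identity $\langle a_i,a_{j'}\rangle=1$ reads $\chi_i(g_j')=\chi_j(g_i)$, and (5.1) gives the relations in (b).

Finally, bracket $[e_i,f_i]_\beta=1-g_ig_i'$ with $l\in P_{(1,1)}$. This gives $\gamma_{i'}=-\gamma_i$, so (5.2) is (c). Theorem 1 is proved.

## 6 The case of a finite group of group-like elements

In $sl_{-1}(2)$, the group-like elements of $sl_q(2)$ have collapsed to a finite group. For finite $G$ the classification becomes a necessary and sufficient condition. No general converse is asserted for infinite $G$.

**Corollary 2.** *The reductive quantum algebras with finite group $G$ are exactly the Hopf algebras*
$$H=U(\mathfrak l)\#\mathbb CG,$$
*where $\mathfrak l$ is a colour Lie algebra graded by a group of types $\Gamma\subset G\times\widehat G$ with $\langle\Gamma,\Gamma\rangle=1$, the twist of $\mathfrak l$ has the form (2.3), and the coproduct is (2.1). The fourth power of their antipode is the identity.*

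*Proof.* No label is generic when $G$ is finite, so Theorem 1 gives this form. The square of the antipode sends a generator $x$ to $g^{-1}xg=\pm x$.

Conversely, let $\mathfrak g$ be the twist of $\mathfrak l$. Take a faithful finite-dimensional $\mathfrak g$-supermodule $X$ on which the centre is diagonalizable, with $X$ even if $\Gamma$ has no odd degree. Let $x\in\mathfrak g_b$ act on $X\otimes\mathbb C\Gamma$ by $x\otimes b$. Let $Y$ be the span of the vectors $w\otimes a$ with $w$ and $a$ of equal parity. This is a faithful $\Gamma$-graded module, on which the centre is still diagonalizable.

The tensor powers $M$ of $Y\oplus Y^*$ are completely reducible over $\mathfrak g$ by [3]. Undo the twist, and let $G$ act on the component of degree $(k,\psi)$ by $\psi$. The $M$ become $H$-modules, and they are completely reducible because $G$ is finite.

Adjoin the one-dimensional modules $\mathbb C_\lambda$, $\lambda\in\widehat G$, on which $\mathfrak l$ acts as zero. Rescaling the component of degree $(k,\psi)$ by $\lambda(k)^{-1}$ gives $\mathbb C_\lambda\otimes M\cong M\otimes\mathbb C_\lambda$. So the modules $M\otimes\mathbb C_\lambda$ generate a category that satisfies (C1) and (C2). Condition (C3) follows from the bound by supersymmetric powers used in Section 5.

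By the Poincaré–Birkhoff–Witt theorem, $U(\mathfrak l)$ acts faithfully on the sum of the tensor powers of $Y$. The characters $\lambda$ separate the elements of $G$. The category is therefore faithful. $\square$

Thus, up to twisting and extension by a finite abelian group, the only algebras of this kind beyond the classical ones come from $osp(1|2n)$. The choice $G=\{1,R\}$, $\mathfrak l=osp(1|2)$ returns $sl_{-1}(2)$.
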